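\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tri}{\mathsf{Tri}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sw}{\mathsf{w}}
\DeclareMathOperator{\diam}{diam}

\title{Triangular Hitomezashi patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A triangular Hitomezashi pattern keeps every second edge on each line of the triangular grid. We prove the conjecture of Defant, Kravitz and Tenner that the number of vertices of a finite component is divisible by $16$, and we show that every positive multiple of $16$ except $32$ occurs. We also prove that random triangular patterns percolate, unlike those on the square grid. Almost surely there is exactly one infinite component, even if one of the three families of stitches is fixed arbitrarily in advance, and we determine the tail exponents of the finite components. Finally we carry these results to the torus, in answer to a question of Ren and Zhang.
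\end{abstract}

\maketitle

\section{Introduction}

In Hitomezashi stitching, the thread follows the lines of a grid and passes alternately above and below the cloth. On the square grid the visible stitches form disjoint loops and paths, and these are by now well understood. Pete \cite{Pete} studied random patterns under the name of corner percolation. He proved that all their components are finite and that the diameter of a component has a power-law tail. Marchand, Marcovici and Siest \cite{MMS} showed that a directional bias creates infinitely many infinite paths. Defant and Kravitz \cite{DK} proved that the length of every loop is $4$ modulo $8$; see \cite{RZshort} for a second proof. Ren and Zhang \cite{RZ} developed the theory on the torus, and Xie \cite{Xie} on the cylinder.

Much less is known when there are three directions, since the components are then cubic graphs instead of curves. Defant, Kravitz and Tenner \cite{DKT} introduced patterns on the triangular grid. On the evidence of small examples, they conjectured that the number of vertices of a finite component is always divisible by $16$. Ren and Zhang \cite[Problem 5.5]{RZ} asked for a theory of triangular patterns, both in the plane and on the torus. In this paper we prove the conjecture, determine all possible sizes, and describe the components of a random pattern.

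We use the following coordinates for the patterns of \cite{DKT}.

\begin{definition}\label{def:pattern}
Let $T=\{(i,j,k)\in\ZZ^3: i+j+k=0\}$, drawn in the plane as the triangular grid with edge directions
\[
e_1=(0,1,-1),\qquad e_2=(-1,0,1),\qquad e_3=(1,-1,0).
\]
The lines on which $i$, $j$ or $k$ is constant are called $a$-lines, $b$-lines and $c$-lines respectively. Given strings $\alpha,\beta,\gamma\in\{-1,1\}^\ZZ$, the \textbf{triangular Hitomezashi pattern} $\Tri(\alpha,\beta,\gamma)$ is the graph on $T$ with the following edges, called \textbf{stitches}. For $z=(i,j,k)$,
\begin{itemize}
\item $\{z,z+e_1\}$ is an $a$-stitch if $\alpha_i=(-1)^j$;
\item $\{z,z+e_2\}$ is a $b$-stitch if $\beta_j=(-1)^k$;
\item $\{z,z+e_3\}$ is a $c$-stitch if $\gamma_k=(-1)^i$.
\end{itemize}
The \textbf{size} of a component is its number of vertices. A set of vertices is \textbf{closed} if it is a union of components.
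\end{definition}

We often write $(i,j)$ for the vertex $(i,j,-i-j)$. Distances are measured in the norm $\max(|i|,|j|,|k|)$. Figure \ref{fig:sixteen} shows a component of size $16$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(0.5cm,0.866cm)},y={(1cm,0cm)},line width=1.3pt]
\draw[red] (2,-1)--(2,0) (1,-2)--(1,-1) (1,0)--(1,1) (0,-2)--(0,-1) (0,0)--(0,1) (-1,-1)--(-1,0) (-1,1)--(-1,2) (-2,1)--(-2,2);
\draw[blue] (1,-2)--(0,-2) (2,-1)--(1,-1) (0,-1)--(-1,-1) (2,0)--(1,0) (0,0)--(-1,0) (1,1)--(0,1) (-1,1)--(-2,1) (-1,2)--(-2,2);
\draw[green!55!black] (0,-2)--(-1,-1) (1,-2)--(0,-1) (-1,0)--(-2,1) (1,-1)--(0,0) (-1,1)--(-2,2) (2,-1)--(1,0) (0,1)--(-1,2) (2,0)--(1,1);
\foreach \p/\q in {2/-1,2/0,1/-2,1/-1,1/0,1/1,0/-2,0/-1,0/0,0/1,-1/-1,-1/0,-1/1,-1/2,-2/1,-2/2}
  \fill (\p,\q) circle [radius=2pt];
\node[above right] at (0,0) {\small $O$};
\node[left] at (0,-2) {\small $X_1$};
\node[right] at (2,0) {\small $X_2$};
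\node[right] at (-2,2) {\small $X_3$};
\end{tikzpicture}
\caption{The component of the origin when $\alpha=\beta=\gamma$ is the periodic string $++--$ starting at index $0$. The $a$-stitches (red) are horizontal, the $b$-stitches are blue and the $c$-stitches are green. The labels mark the centers of the claws of Section \ref{sec:sizes}.}
\label{fig:sixteen}
\end{figure}

A few facts follow at once from the definition.

\begin{observation}\label{obs}\leavevmode
\begin{enumerate}
\item Every vertex lies on exactly one stitch of each color $a,b,c$, and stitches meet only at their endpoints.
\item The definition is invariant under rotating $(i,j,k)$, $(\alpha,\beta,\gamma)$ and $(a,b,c)$ together. More generally, the symmetries of the grid carry patterns to patterns and realize every permutation of the colors.
\item In the coordinates $(i,j)$, the $a$- and $b$-stitches form a Hitomezashi pattern on the square grid. We call its cycles \textbf{$ab$-loops}. A finite closed set is partitioned into $ab$-loops, and likewise into $bc$-loops and into $ca$-loops.
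\item A finite set is closed in some pattern if and only if it meets every grid line in runs of even length, separated by gaps of even length.
\end{enumerate}
\end{observation}

Our first theorem settles the conjecture and shows exactly how sharp it is.

\begin{theorem}[Component size]\label{thm:size}\leavevmode
\begin{enumerate}
\item The size of every finite component of a triangular Hitomezashi pattern is divisible by $16$.
\item For $m\ge1$, some pattern has a component of size $16m$ if and only if $m\ne2$.
\end{enumerate}
\end{theorem}

By Observation \ref{obs}(4), part (1) is an elementary statement about the triangular grid: a finite set whose runs and gaps are even in all three directions has a multiple of $16$ points.

The second theorem concerns random patterns. If $\alpha$ and $\beta$ are chosen by fair coins, the $a$- and $b$-stitches form Pete's model, which has no infinite component. Adding \emph{any} fixed third family of stitches changes this. Write $\Gamma_z$ for the component of the vertex $z$.

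\begin{theorem}[Percolation]\label{thm:perc}
Fix $p\in(0,1)$ and an arbitrary string $\gamma$. Let the bits of $\alpha$ and $\beta$ be independent, each equal to $1$ with probability $p$.
\begin{enumerate}
\item Almost surely, $\Tri(\alpha,\beta,\gamma)$ has exactly one infinite component.
\item There are $c,C>0$, depending only on $p$, such that for all $z\in T$ and $n\ge2$,
\[
\PP(n\le\diam\Gamma_z<\infty)\le C\exp\bigl(-cn/\log^2n\bigr).
\]
\item If instead all three strings are chosen by independent fair coins, then
\[
\PP(n\le\diam\Gamma_0<\infty)=e^{-n^{1+o(1)}},\qquad
\PP(n\le|\Gamma_0|<\infty)=e^{-n^{1/2+o(1)}}.
\]
\end{enumerate}
\end{theorem}

The exponents $1$ and $1/2$ are those of supercritical Bernoulli percolation in the plane. The usual tools of that theory are not available here. A box of side $n$ contains only $O(n)$ random bits, and changing one bit alters a whole line.

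We next turn to the torus. For even $N\ge4$, strings $\alpha,\beta,\gamma$ of period $N$ define a pattern on $T/NT$. Odd $N$ is reduced to this case in Section \ref{sec:odd}. The \textbf{homology group} of a component is the group of all $t\in T$ such that some closed walk in the component lifts to a walk with displacement $Nt$. The component is \textbf{trivial} if this group is zero. Put
\[
s(\alpha)=\sum_{i=1}^N\alpha_i,\qquad \tilde s(\alpha)=\sum_{i=1}^N(-1)^i\alpha_i,
\]
and consider the following equations for $t=(t_1,t_2,t_3)\in T$:
\begin{equation}\label{eq:system}
t_1\tilde s(\alpha)=t_2s(\beta),\qquad t_2\tilde s(\beta)=t_3s(\gamma),\qquad t_3\tilde s(\gamma)=t_1s(\alpha).
\end{equation}

\begin{theorem}[Homology class]\label{thm:torus}
Consider a pattern on $T/NT$ with $N$ even.
\begin{enumerate}
\item The size of every trivial component is divisible by $16$.
\item If the homology group of a component has rank one, then its elements solve \eqref{eq:system}. If \eqref{eq:system} has only the zero solution, then there is exactly one nontrivial component. Its homology group is $T$, and its size is congruent to $N^2$ modulo $16$.
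\item Let the $3N$ bits be chosen by independent fair coins, and let $\theta\in(0,1)$ be the probability that $\Gamma_0$ is infinite in the planar fair-coin model. With probability tending to $1$ as $N\to\infty$, there is exactly one nontrivial component, its size is $(\theta+o(1))N^2$, and the largest trivial component has size $(\log N)^{2+o(1)}$.
\end{enumerate}
\end{theorem}

The proofs start from the height function of \cite{Pete}, which we apply to each of the three pairs of colors. The key point is that each string enters two of these heights, once through its partial sums and once through its alternating partial sums.

For Theorem \ref{thm:size}(1), we show that the sum of the squares of these two walks is determined modulo $8$ by the index alone. We then add up this congruence over the stitches of a component. For Theorem \ref{thm:size}(2), we modify a periodic pattern so that blocks of $16$ vertices are glued along a simple auxiliary graph. The size $32$ is excluded by examining the loops that it could contain.

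For Theorem \ref{thm:perc}, we study paths that cross no stitch, which we call corridors. All three heights are essentially constant along a corridor. When the first walk of $\alpha$ reaches a new record, one height locates the corridor, and a second height then predicts the value of the other walk of $\alpha$. Each such prediction fails with probability bounded below. Theorem \ref{thm:torus} follows by lifting to the plane.

\begin{remark}
Two random strings are needed for uniqueness in Theorem \ref{thm:perc}. With only $\alpha$ random there can be infinitely many infinite components; see Remark \ref{rem:onerandom}. On the other hand, we do not know whether the factor $\log^2n$ in Theorem \ref{thm:perc}(2) can be removed.
\end{remark}

Sections \ref{sec:height} and \ref{sec:sizes} prove the two parts of Theorem \ref{thm:size}. Sections \ref{sec:perc} and \ref{sec:torus} prove Theorems \ref{thm:perc} and \ref{thm:torus}. Section \ref{sec:problems} lists some open problems.

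\section{Component size and Height}\label{sec:height}

\subsection{Height}
To a string $\alpha$ we attach two walks $U_\alpha,W_\alpha\colon\ZZ\to\ZZ$, defined by $U_\alpha(0)=W_\alpha(0)=0$ and
\[
U_\alpha(i)-U_\alpha(i-1)=(-1)^i\alpha_i,\qquad W_\alpha(i)-W_\alpha(i-1)=\alpha_i .
\]
The region between the $a$-lines $i$ and $i+1$ is called the \textbf{$a$-strip} $i$, and $b$-strips and $c$-strips are defined in the same way. A unit triangle of the grid has \textbf{address} $(i,j,k)$ if it lies in the $a$-strip $i$, the $b$-strip $j$ and the $c$-strip $k$. Then $i+j+k\in\{-1,-2\}$. The addresses of two triangles that share an edge differ in one coordinate, by $1$. The three \textbf{heights} of a triangle are
\[
H_{ab}=U_\alpha(i)-W_\beta(j),\qquad H_{bc}=U_\beta(j)-W_\gamma(k),\qquad H_{ca}=U_\gamma(k)-W_\alpha(i).
\]
Up to sign, $H_{ab}$ is the sum of two walks that Pete \cite{Pete} associates with the square pattern of $a$- and $b$-stitches. We state the next two lemmas for the pair $ab$. By rotation they hold for $bc$ and $ca$ as well.

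\begin{lemma}\label{lem:height}
Let two triangles share an edge $e$. If $e$ lies on a $c$-line, they have the same height $H_{ab}$. Otherwise their heights $H_{ab}$ are consecutive integers, and $e$ is a stitch if and only if the larger one is even.
\end{lemma}

\begin{proof}
Regard $H_{ab}$ as a function of $(i,j)$, and note that $H_{ab}(i,j)\equiv i+j\pmod 2$.

The edge from $(i,j)$ to $(i,j+1)$ is a stitch if and only if $\alpha_i=(-1)^j$. This says that $H_{ab}(i,j)-H_{ab}(i-1,j)=(-1)^{i+j}$.

The edge from $(i,j)$ to $(i+1,j)$ is a stitch if and only if $\beta_j=(-1)^{i+j+1}$. This says that $H_{ab}(i,j)-H_{ab}(i,j-1)=(-1)^{i+j}$.

In both cases the condition means that the even value is the larger one.
\end{proof}

Orient each $ab$-loop so that every $a$-stitch starts at its endpoint with $i+j$ even. Every $b$-stitch then starts at its endpoint with $i+j$ odd. From the definition of the stitches we see that
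\begin{equation}\label{eq:orient}
\begin{aligned}
&\text{an $a$-stitch on line $i$ changes $j$ by }U_\alpha(i)-U_\alpha(i-1),\\
&\text{a $b$-stitch on line $j$ changes $i$ by }W_\beta(j)-W_\beta(j-1).
\end{aligned}
\end{equation}
In particular, all stitches on one line point the same way. This is the orientation used in \cite[Lemma 2.3]{DK} and \cite{RZ}.

\begin{lemma}\label{lem:balance}
For every $ab$-loop,
\[
\sum_{a\text{-stitches}}\bigl(U_\alpha(i)^2-U_\alpha(i-1)^2\bigr)=0,\qquad
\sum_{b\text{-stitches}}\bigl(W_\beta(j)^2-W_\beta(j-1)^2\bigr)=0,
\]
where $i$, respectively $j$, is the line containing the stitch.
\end{lemma}

\begin{proof}
Two consecutive stitches of the loop are sides of a common rhombus, formed by an $a$-strip and a $b$-strip. The height $H_{ab}$ is constant on this rhombus. By Lemma \ref{lem:height}, there is therefore an integer $h$ such that $H_{ab}$ takes the values $2h-1$ and $2h$ on the two sides of every stitch of the loop.

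If an $a$-stitch on line $i$ crosses the $b$-strip $j$, then the larger of $U_\alpha(i-1)$ and $U_\alpha(i)$ is $W_\beta(j)+2h$. Hence
\[
U_\alpha(i)^2-U_\alpha(i-1)^2=\pm\bigl(2W_\beta(j)+4h-1\bigr).
\]
By \eqref{eq:orient}, the sign is the direction of the crossing. The loop crosses each $b$-strip equally often in the two directions, so the first sum vanishes.

Similarly, a $b$-stitch crossing the $a$-strip $i$ contributes $\pm(2U_\alpha(i)-4h+1)$ to the second sum, and the sign is again its direction.
\end{proof}

The two walks of a string satisfy the following congruence.

\begin{lemma}\label{lem:mod8}
Let $R(i)=U_\alpha(i)^2+W_\alpha(i)^2$. For all $i\in\ZZ$,
\[
R(i)-R(i-1)\equiv1+(-1)^i(2i-3)\pmod 8 .
\]
\end{lemma}

\begin{proof}
If $i$ is odd, both walks are odd, so $R(i)\equiv2\pmod8$.

Suppose $i$ is even. The walk $U_\alpha+W_\alpha$ changes by $0$ at odd indices and by $\pm2$ at even ones, so $U_\alpha(i)+W_\alpha(i)\equiv i\pmod4$. An even integer $x$ satisfies $x^2\equiv2x\pmod8$. Thus $R(i)\equiv2i\pmod8$.

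It follows that $R(i)-R(i-1)$ is congruent to $2i-2$ for even $i$, and to $4-2i$ for odd $i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:size}(1)}
Let $\Gamma$ be a finite component, and let $n_i$ be the number of its $a$-stitches on line $i$. This line contains $2n_i$ vertices of $\Gamma$.

Sum the first identity of Lemma \ref{lem:balance} over the $ab$-loops of $\Gamma$. Sum the second, rotated so that it concerns $W_\alpha$, over the $ca$-loops of $\Gamma$. Adding the results gives
\begin{equation}\label{eq:first}
\sum_in_i\bigl(R(i)-R(i-1)\bigr)=0 .
\end{equation}

The two ends of a $b$-stitch have the same $j$ and opposite parities of $i$. The two ends of a $c$-stitch have the same $k$ and opposite parities of $i$. Therefore
\begin{equation}\label{eq:moments}
\sum_{(i,j,k)\in\Gamma}(-1)^i=\sum_{(i,j,k)\in\Gamma}(-1)^ij=\sum_{(i,j,k)\in\Gamma}(-1)^ik=0 .
\end{equation}
Since $i=-j-k$, it follows that $\sum_i(-1)^in_i=\sum_i(-1)^ii\,n_i=0$. Now \eqref{eq:first} and Lemma \ref{lem:mod8} give
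\[
0\equiv\sum_in_i+2\sum_i(-1)^ii\,n_i-3\sum_i(-1)^in_i=\sum_in_i\pmod8 .
\]
Hence $|\Gamma|=2\sum_in_i$ is divisible by $16$.\qed

\begin{remark}\label{rem:ufd}
Divisibility by $8$ has a softer explanation, familiar from discrete tomography \cite{HT}. Let $\Phi$ be a finite set of pairwise nonparallel primitive vectors. Suppose that a finite set $\Gamma$ has a perfect matching in each direction $v\in\Phi$, pairing points that differ by $v$. Then the Laurent polynomial $\sum_{z\in\Gamma}x^z$ is divisible by each of the pairwise nonassociate primes $1+x^v$. Evaluating at $1$ shows that $2^{|\Phi|}$ divides $|\Gamma|$. The last factor of $2$ in Theorem \ref{thm:size}(1) comes from Lemma \ref{lem:balance}, which uses that all stitches on a line have the same phase.
\end{remark}

\section{Possible sizes and Claws}\label{sec:sizes}

\subsection{Claws}\label{sec:claws}
Let $\sigma$ be the string of period $4$ with $\sigma_0=\sigma_1=1$ and $\sigma_2=\sigma_3=-1$. Take a second copy of $T$, whose points $v=(v_1,v_2,v_3)$ we call \textbf{cells}, and mark an arbitrary set of its grid lines. Put $\alpha_{4p\pm1}=-\sigma_{4p\pm1}$ whenever the $a$-line $v_1=p$ is marked, and $\alpha_i=\sigma_i$ for all other $i$. Define $\beta$ and $\gamma$ in the same way from the marked $b$-lines and $c$-lines.

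Define a graph $G$ on the cells as follows. If $v$ lies on at least two marked lines, join $v$ to $v-e_r$ for each $r$ such that the line through $v$ parallel to $e_r$ is marked.

\begin{lemma}\label{lem:cells}
There is a partition of $T$ into sets $K(v)$ of $16$ vertices, indexed by the cells and with $K(v)$ within bounded distance of $4v$, with the following property. The components of $\Tri(\alpha,\beta,\gamma)$ are the sets $\bigcup_{v\in G'}K(v)$, where $G'$ runs over the components of $G$.
\end{lemma}

\begin{proof}
The stitches on even-numbered lines do not depend on the marking. They partition $T$ into \textbf{claws}, each made of a vertex of $2T$ and its three neighbors. The claws are the translates $O(v)=O+4v$ and $X_r(v)=X_r+4v$ of
\begin{align*}
O&=\{(0,0),(0,1),(-1,0),(1,-1)\},\\
X_1&=\{(0,-2),(0,-1),(1,-2),(-1,-1)\},\\
X_2&=\{(2,0),(2,-1),(1,0),(1,1)\},\\
X_3&=\{(-2,2),(-2,1),(-1,2),(-1,1)\}.
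\end{align*}
The rotation $(i,j,k)\mapsto(k,i,j)$ fixes $O$ and permutes both the $X_r$ and the $e_r$ cyclically.

On the $a$-line $1$, the vertices with $j=-2,-1,0,1,2$ belong to $X_1,O,X_2,X_2,X_1(e_1)$ respectively. On the $a$-line $-1$, the vertices with $j=-1,0,1,2,3$ belong to $X_1,O,X_3,X_3,X_1(e_1)$. So the stitches on the $a$-lines $4v_1\pm1$ make exactly the following connections, for the cells $v$ with this value of $v_1$.
\begin{itemize}
\item If the $a$-line through $v$ is unmarked, they join $O(v)$ to $X_1(v)$.
\item If it is marked, they join $O(v)$, $X_2(v)$, $X_3(v)$ and $X_1(v+e_1)$ together.
\end{itemize}
The rotated statements hold for the other two colors.

Let $\epsilon_r(v)$ be $1$ if the line through $v$ parallel to $e_r$ is marked, and $0$ otherwise. Put
\[
K(v)=O(v)\cup\bigcup_{r=1}^3X_r\bigl(v+\epsilon_r(v)e_r\bigr).
\]
These sets are connected. They partition $T$ because $\epsilon_r(v+e_r)=\epsilon_r(v)$. The only remaining connections join $O(v)$ to $X_r(v)$ when $\epsilon_{r'}(v)=1$ for some $r'\neq r$. The claw $X_r(v)$ lies in $K(v-\epsilon_r(v)e_r)$, so these connections give precisely the edges of $G$.
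\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}(2), existence]
We must realize every $m\neq2$ as the size of a component of some graph $G$. Write cells as $(p,q)=(v_1,v_2)$, so that the $c$-lines are the lines $p+q=\text{const}$. A cell $(p,q)$ on two or more marked lines is joined to $(p,q-1)$, $(p+1,q)$ and $(p-1,q+1)$ along its marked $a$-, $b$- and $c$-line respectively.

Marking nothing gives $m=1$. Marking the three lines through one cell gives $m=4$. Now let $P,Q\ge1$.

\textbf{Family 1}: Mark the $a$-lines $1\le p\le P$ and the $b$-lines $1\le q\le Q$. The cells of $[1,P+1]\times[0,Q]$ other than $(P+1,0)$ form a component of size $(P+1)(Q+1)-1$. Taking $P=1$ gives all odd $m\ge3$, and $P=Q=2$ gives $m=8$.

\textbf{Family 2}: Mark $p=0$, the $b$-lines $1\le q\le Q$, and the $c$-line $p+q=Q+1$. One component consists of the cells
\begin{gather*}
(0,q)\ \ (0\le q\le Q+1),\qquad (1,q)\ \ (1\le q\le Q),\qquad(-1,Q+2),\\
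(Q+1-q,q)\ \ (1\le q<Q),\qquad(Q+2-q,q)\ \ (1\le q\le Q).
\end{gather*}
Its size is $4Q+2$, which gives $m=6,10,14,\dots$.

\textbf{Family 3}: In Family 2, also mark $q=Q+2$ and $p+q=Q+3$. The new crossings $(0,Q+2)$, $(0,Q+3)$ and $(\pm1,Q+2)$ add the six cells
\[
(0,Q+2),\ (1,Q+2),\ (2,Q+2),\ (0,Q+3),\ (-2,Q+3),\ (-1,Q+4)
\]
to the component. The edges from the other new crossings involve only cells with $p+q\ge Q+3$ and $q\le Q+1$, and these lie outside the component. Its size is $4Q+8$, which gives $m=12,16,20,\dots$.
\end{proof}

Two further facts about the periodic pattern will be useful. Suppose that $\beta=\gamma=\sigma$ and that $\alpha$ is arbitrary. As Figure \ref{fig:sixteen} shows, $X_1$ and $Y=O\cup X_2\cup X_3$ are the vertex sets of two $bc$-loops. On the $a$-line $0$, the vertices with $j=-2,-1$ lie in $X_1$ and those with $j=0,1$ lie in $Y$. Consequently,
\begin{equation}\label{eq:chain}
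\text{if $\alpha_{4p}=-1$, the sets $X_1+4v$ and $Y+4v$ with $v_1=p$ lie in one component.}
\end{equation}

\begin{remark}\label{rem:onerandom}
If $\beta=\gamma=\sigma$ and $\alpha_{4p+2}=-1$, then no stitch joins a claw with $v_1\le p$ to a claw with $v_1>p$. Together with \eqref{eq:chain}, this shows that $\Tri(\alpha,\sigma,\sigma)$ almost surely has infinitely many infinite components when $\alpha$ is chosen by fair coins.
\end{remark}

\subsection{There is no component of size 32}
We use two known results on the square grid. An \textbf{excursion} is a finite walk with steps $\pm1$ that returns to its initial value at its last step and not before. Its \textbf{height} is its largest distance from the initial value.

\begin{lemma}[\cite{DK}]\label{lem:DK}
The length of every $ab$-loop is $4$ modulo $8$.
\end{lemma}

\begin{lemma}[{\cite[Proposition 1.4]{Pete}}]\label{lem:Pete}
Suppose an $ab$-loop meets exactly the $a$-lines $i_0,\dots,i_1$ and the $b$-lines $j_0,\dots,j_1$. Then $U_\alpha$ on $[i_0-1,i_1]$ and $W_\beta$ on $[j_0-1,j_1]$ are excursions of the same height.
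\end{lemma}

We call this common value the height of the loop. A loop of height $h$ crosses an odd number $d\ge2h-1$ of strips in each of its two families. Its length is at least $4d$, since each strip is crossed at least twice by stitches of one color.

Label the $a$-strip $i$ by $\su$ if $U_\alpha$ changes direction at $i$, and by $\sw$ if $W_\alpha$ does. Exactly one of these happens, according to whether $\alpha_i=\alpha_{i+1}$ or not. By Lemma \ref{lem:Pete}, the labels of the $a$-strips crossed by an $ab$-loop spell
\begin{itemize}
\item $\su$, if the height is $1$;
\item $\sw\su^{2r+1}\sw$ for some $r\ge0$, if the height is $2$;
\item $\sw\sw\su\sw\sw$, if the height is at least $3$ and five strips are crossed.
\end{itemize}
The same holds for $ca$-loops with the two letters exchanged.

\begin{proof}[Proof of Theorem \ref{thm:size}(2), nonexistence]
Suppose that a component $\Gamma$ has size $32$. Let $B_i$ and $C_i$ be the numbers of its $b$-stitches and $c$-stitches in the $a$-strip $i$. Counting the vertices on line $i$ gives $B_{i-1}+B_i=C_{i-1}+C_i$, and so $B_i=C_i$ by induction on $i$. Hence every $a$-strip crossed by $\Gamma$ is crossed by both an $ab$-loop and a $ca$-loop of $\Gamma$. These strips are consecutive. Each has $B_i\ge2$, and $\sum_iB_i=16$.

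\textbf{Step 1}: Every loop of $\Gamma$ has height at most $2$.

Suppose that an $ab$-loop $L$ has height at least $3$. By Lemma \ref{lem:DK} its length is $20$ or $28$, and it crosses five or seven strips in each of its two families.

First assume that $L$ has length $4d$ and crosses $d$ strips in both families. Then it crosses each of them exactly twice, so it consists of four monotone staircases. Stitches on a common line point the same way, so the four staircases have equal length. Thus $L$ is a diamond, and it encloses $4$ vertices if $d=5$ and $12$ vertices if $d=7$. The enclosed vertices belong to $\Gamma$, since any other component inside $L$ would have at least $16$ vertices. For $d=7$ this is impossible, as $28+12>32$. For $d=5$ the enclosed vertices form a loop of length $4$, and the remaining $8$ vertices of $\Gamma$ form two more.

In the only other case, $L$ has length $28$ and crosses five strips in some family, and the one other $ab$-loop has length $4$.

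So by symmetry we may assume that $L$ crosses five $a$-strips and that all other $ab$-loops of $\Gamma$ have height $1$. The $a$-strips crossed by $\Gamma$ then spell $\su^x\sw\sw\su\sw\sw\su^y$ for some $x,y\ge0$. Any two letters $\su$ in this word are separated by an even number of letters $\sw$. Consider a $ca$-loop crossing the strip with the central $\su$. It has height at least $2$, so its excursion begins with two equal steps and ends with two equal steps in the opposite direction. Its word therefore begins and ends with $\su$ and has an odd number of letters $\sw$. This is a contradiction.

\textbf{Step 2}: In each family, the labels of the strips crossed by $\Gamma$ alternate.

By Step 1, a $ca$-loop spells $\sw$ or $\su\sw^{2r+1}\su$. So every $\su$ is adjacent to a $\sw$, and $\su\su\su$ does not occur. Likewise $\sw\sw\sw$ does not occur. Every loop therefore spells one of $\su$, $\sw$, $\sw\su\sw$, $\su\sw\su$.

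Cut the word of $\Gamma$ into maximal alternating blocks. Each loop stays within one block. If a block starts with $\sw$, its first strip is crossed by an $ab$-loop $\sw\su\sw$, and its second strip by a $ca$-loop $\su\sw\su$. So the block has at least four letters, and the same holds if it starts with $\su$.

Suppose there is more than one block. Since $\sum_i B_i=16$, there are exactly two, each with four strips, and $B_i=C_i=2$ throughout. After a translation, $\Gamma$ meets the $a$-lines $1,\dots,9$. Let $S$ be the set of vertices on the $ab$-loops of the first block, and $S'$ the set of vertices on its $ca$-loops. Both sets have $2,4,4,4,2$ vertices on the lines $1,\dots,5$. Both contain all vertices of $\Gamma$ on the lines $1,\dots,4$, and each contains one $a$-stitch of line $5$.

As in \eqref{eq:moments}, we have $\sum_S(-1)^ij=0$ and $\sum_{S'}(-1)^ik=0$. Also
\[
\sum_{S'}(-1)^ii=-2+8-12+16-10=0 .
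\]
Hence $\sum_{S'}(-1)^ij=0=\sum_S(-1)^ij$, and the two stitches on line $5$ coincide. So $S=S'$ is a closed set of $16$ vertices in $\Gamma$, a contradiction.

\textbf{Step 3}: Conclusion.

By Step 2, each string agrees with a shift of $\sigma$ on the lines that meet $\Gamma$. The other bits do not affect $\Gamma$, so we may assume that all three strings are shifts of $\sigma$. Translating the pattern by $(t_1,t_2,t_3)\in T$ shifts $\beta$ by $t_2+2t_3$ and $\gamma$ by $t_3+2t_1\equiv2t_2+3t_3$ modulo $4$. This linear map of $(t_2,t_3)$ is invertible modulo $4$, so we may assume that $\beta=\gamma=\sigma$.

If $\alpha_0=-1$, all components are infinite by \eqref{eq:chain}. If $\alpha_0=1$, the pattern is the one in Lemma \ref{lem:cells} with either no lines or all $a$-lines marked. Then $G$ has no edges and all components have size $16$. Neither case allows a component of size $32$.
\end{proof}

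\section{Percolation and Corridors}\label{sec:perc}

\subsection{Corridors}
A \textbf{corridor} is a finite or infinite sequence of distinct unit triangles in which consecutive triangles share an edge that is not a stitch. It is \textbf{closed} if it forms a cycle with this property. By Lemma \ref{lem:height},
\begin{equation}\label{eq:const}
\text{$\lfloor H_{ab}/2\rfloor$, $\lfloor H_{bc}/2\rfloor$ and $\lfloor H_{ca}/2\rfloor$ are constant along a corridor.}
\end{equation}
Corridors are related to components by planar duality. We call a set of vertices \textbf{grid-connected} if it is connected using all edges of the grid.

\begin{lemma}\label{lem:dual}\leavevmode
\begin{enumerate}
\item Every nonempty finite closed set that is grid-connected is surrounded by a closed corridor.
\item If $\Gamma$ is an infinite component and $T\setminus\Gamma$ contains an infinite grid-connected set, then there is an infinite corridor whose triangles all have a vertex in $\Gamma$.
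\item Suppose that there is no infinite corridor, and that the closed corridors surrounding the origin have bounded diameter. Then there is exactly one infinite component.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the closed set in (1), or $S=\Gamma$ in (2). Let $D$ be an infinite grid-connected component of $T\setminus S$. Then $T\setminus D$ is also grid-connected. An edge leaving $D$ ends in $S$, so it is not a stitch. Every triangle has zero or two such edges. The triangles along these edges therefore form disjoint closed corridors and two-way infinite corridors.

Any closed corridor among them separates $D$ from $T\setminus D$, since both sets are grid-connected and neither can cross it. In (1) there are finitely many such edges, so we obtain a closed corridor with $S$ inside. In (2) both sides are infinite, so there is no closed corridor and we obtain an infinite one.

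For (3), suppose that all components are finite. Apply (1) to the union of the components that meet a large ball around the origin. This gives arbitrarily large closed corridors around the origin, a contradiction. Two infinite components would give an infinite corridor by (2).
\end{proof}

\subsection{Long corridors are unlikely}
For the rest of this section, constants depend only on $p$. The next lemma is the main step, and it uses the randomness of one string only. We learned the idea of following two walks at equal heights from the ``two cautious hikers'' of \cite[Section 3]{Pete}.

\begin{lemma}\label{lem:strip}
Fix arbitrary strings $\beta,\gamma$, and let the bits of $\alpha$ be independent, each equal to $1$ with probability $p$. Fix a triangle $\Delta$ with address $(i_0,j_0,k_0)$ and an integer $m\ge1$. The probability that some corridor starts at $\Delta$, stays in the $a$-strips $i_0,\dots,i_0+m$, and reaches the last of them, is at most $C\exp(-cm^{1/3})$.
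\end{lemma}

\begin{proof}
Let $E$ be the event in question. Put
\begin{align*}
u(t)&=U_\alpha(i_0+t)-U_\alpha(i_0),& f(j)&=W_\beta(j)-W_\beta(j_0),\\
w(t)&=W_\alpha(i_0+t)-W_\alpha(i_0),& g(k)&=U_\gamma(k)-U_\gamma(k_0).
\end{align*}
The walks $f$ and $g$ are deterministic. By \eqref{eq:const} for $H_{ab}$ and $H_{ca}$, every triangle $(i_0+t,j,k)$ of a corridor from $\Delta$ satisfies
\begin{equation}\label{eq:follow}
|u(t)-f(j)|\le1,\qquad|w(t)-g(k)|\le1 .
\end{equation}

Let $\tau_s$ be the first $t\ge0$ with $|u(t)|=s$. It is an almost surely finite stopping time. For $s\ge1$, let $J_s$ consist of the nearest index $j$ on each side of $j_0$ with $|f(j)|=s$, where such an index exists. Thus $J_s$ is a deterministic set with at most two elements.

\textbf{Claim:} If $E$ occurs and $\tau_{s+2}\le m$, then there are $t\in[\tau_{s-1},\tau_{s+2})$ and $j\in J_s$ with
\begin{equation}\label{eq:predict}
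\bigl|w(t)-g(-i_0-t-j-1)\bigr|\le2 .
\end{equation}

Indeed, the corridor visits the $a$-strip $i_0+\tau_{s+2}$, where $|f(j)|\ge s+1$ by \eqref{eq:follow}. Let $(i_0+t,j,k)$ be its first triangle with $|f(j)|=s$. The $b$-strips visited so far form an interval, so $j\in J_s$. Up to this point $|f|\le s$ along the corridor. Hence $|u|\le s+1$ on $[0,t]$, which gives $t<\tau_{s+2}$. Also $|u(t)|\ge s-1$, which gives $t\ge\tau_{s-1}$. Finally, $k$ is within $1$ of $-i_0-t-j-1$, so \eqref{eq:predict} follows from \eqref{eq:follow}. This proves the claim.

We now make a sequence of attempts to violate \eqref{eq:predict}. Fix $r\ge0$ and condition on the bits up to time $\tau=\tau_r$. Call a choice of the next $25$ bits \emph{admissible} if the corresponding steps of $u$ consist of
\begin{itemize}
\item ten pairs, each equal to $(+1,-1)$ or $(-1,+1)$, followed by
\item five steps away from $0$, taken upward if $r=0$.
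\end{itemize}
For an admissible choice, $|u|\le r+1$ up to time $\tau+20$. Therefore $\tau_{r+2}=\tau+22$ and $\tau_{r+5}=\tau+25$. Suppose that $E$ occurs and $\tau+25\le m$, and apply the claim with $s=r+3$. The time $t$ it provides is within $3$ of $\tau+25$, so
\begin{equation}\label{eq:predict2}
\bigl|w(\tau+25)-g(-i_0-\tau-j-26)\bigr|\le8\qquad\text{for some }j\in J_{r+3}.
\end{equation}

Each of the ten pairs changes $w$ by $\pm2$, and the two options for the pair give opposite signs. As the admissible choice varies, $w(\tau+25)$ therefore takes eleven values in an arithmetic progression with difference $4$. At most five of them satisfy \eqref{eq:predict2} for a given $j$, so at most ten satisfy it in all. Hence we can select an admissible choice, as a function of the bits up to time $\tau_r$, for which \eqref{eq:predict2} fails. Say that attempt $r$ \emph{succeeds} if the next $25$ bits are the selected ones. This has conditional probability at least $q=\min(p,1-p)^{25}$.

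Make the attempts $r=0,30,\dots,30(S-1)$, where $S\ge1$ is an integer. Each ends before the next begins, because $\tau_{r+30}\ge\tau_r+30$. If $\tau_{30S}\le m$ and one of them succeeds, then $E$ cannot occur. Thus
\[
\PP(E)\le(1-q)^S+\PP(\tau_{30S}>m).
\]

The steps of $u$ are independent, have variance $4p(1-p)$, and have means of alternating sign. By the Berry--Esseen theorem there is an integer $L=L(p)$ such that any $LS^2$ consecutive steps move $u$ by at least $60S$ with probability at least $1/2$. So $\PP(\tau_{30S}>m)\le2^{-\lfloor m/(LS^2)\rfloor}$. Taking $S=\lceil m^{1/3}\rceil$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:long}
In the setting of Theorem \ref{thm:perc}, fix a triangle $\Delta$ and $n\ge2$. The probability that some coordinate of the address changes by $n$ along some corridor from $\Delta$ is at most $C\exp(-cn/\log^2n)$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Stop the corridor when a coordinate first differs by $n$ from its initial value. The sum of the coordinates changes by at most $1$, so $i$ or $j$ has changed by at least $(n-1)/2$. We bound the probability that $i$ has increased by this much, conditionally on $\beta$. The case of a decrease is the same, because a reversed corridor is a corridor. The cases for $j$ follow by rotation, conditioning on $\alpha$.

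Let $m=\lceil K\log^3n\rceil$ for a large constant $K$, and let $i_0$ be the first coordinate of $\Delta$. For each integer $\ell$ with $0\le\ell<\lfloor(n-1)/(2m)\rfloor$, the corridor contains a piece that runs from the $a$-strip $i_0+\ell m$ to the $a$-strip $i_0+(\ell+1)m$ and stays between them. This piece starts at one of at most $4n+2$ fixed triangles. By Lemma \ref{lem:strip}, the probability that such a piece exists is at most
\[
C(4n+2)\exp(-cm^{1/3})\le1/n,
\]
provided that $K$ is large enough. Given $\beta$ and $\gamma$, this event depends only on the bits $\alpha_i$ with $i_0+\ell m<i\le i_0+(\ell+1)m$. The events for different $\ell$ are therefore independent. All of them occur with probability at most $n^{-\lfloor(n-1)/(2m)\rfloor}\le\exp(-cn/\log^2n)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:perc}}
By Lemma \ref{lem:long}, almost surely there is no infinite corridor.

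Define the diameter of a corridor as the diameter of its set of addresses. A closed corridor of diameter $d$ that surrounds $z$ contains one of the $O(d^2)$ triangles within distance $O(d)$ of $z$. From that triangle, some coordinate changes by at least $d/2$. So the probability that $z$ is surrounded by a closed corridor of diameter at least $n$ is at most
\begin{equation}\label{eq:surround}
\sum_{d\ge n}Cd^2\exp\bigl(-cd/\log^2d\bigr)\le C'\exp\bigl(-c'n/\log^2n\bigr).
\end{equation}
Part (1) now follows from Lemma \ref{lem:dual}(3). Part (2) follows from \eqref{eq:surround} and Lemma \ref{lem:dual}(1) applied to $\Gamma_z$.

For the upper bounds in (3), condition on $\gamma$ and apply (2). A set of $n$ vertices has diameter at least $c\sqrt n$, which gives the bound for the size.

For the lower bounds, take Family 1 of Section \ref{sec:claws} with $P=Q$. It gives a finite component of size at least $16Q^2$ and diameter of order $Q$. Translate it so that it contains the origin. It is a component of every pattern that has the right bits on the $O(Q)$ lines meeting it. This event has probability at least $e^{-CQ}$. Taking $Q$ of order $n$ and of order $\sqrt n$ gives the lower bounds $e^{-Cn}$ and $e^{-C\sqrt n}$ respectively.\qed

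\section{Homology class; Toroidal patterns}\label{sec:torus}

\subsection{Tori of odd side}\label{sec:odd}
Definition \ref{def:pattern} uses the parities of the coordinates, which are not defined on $T/NT$ when $N$ is odd. In the spirit of \cite[Definition 1.2]{RZ}, we can instead read $\alpha,\beta,\gamma\in\{-1,1\}^N$ as orientations of the lines of $T/NT$, and let the thread carry the parities with it.

Call $\epsilon\in\{-1,1\}^3$ a \textbf{frame} if $\epsilon_1\epsilon_2\epsilon_3=1$. For $z=(i,j,k)\in T/NT$ and a frame $\epsilon$, join
\[
(z;\epsilon_1,\epsilon_2,\epsilon_3)\quad\text{to}\quad(z+\alpha_i\epsilon_2e_1;\,\epsilon_1,-\epsilon_2,-\epsilon_3)
\]
by an $a$-stitch, and define $b$- and $c$-stitches by rotation. This gives a cubic graph for every $N\ge3$.

If $N$ is even, the vector $\delta=((-1)^i\epsilon_1,(-1)^j\epsilon_2,(-1)^k\epsilon_3)$ is constant along stitches. The graph then splits into the four patterns on $T/NT$ with strings $(\delta_2\alpha,\delta_3\beta,\delta_1\gamma)$, one for each frame $\delta$.

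If $N$ is odd, the map $z\mapsto(z\bmod N;(-1)^i,(-1)^j,(-1)^k)$ is a bijection from $T/2NT$ onto the vertex set. It identifies the graph with the pattern on $T/2NT$ whose strings are $\alpha,\beta,\gamma$ repeated twice. So it suffices to study even $N$.

\subsection{Proof of Theorem \ref{thm:torus}}
Lift the pattern to a periodic pattern on $T$. The homology group of a component consists of those $t$ for which translation by $Nt$ preserves a lifted component. A trivial component is thus the bijective image of a finite planar component, and a nontrivial one lifts to infinite components. Part (1) follows from Theorem \ref{thm:size}.

(2) Suppose that a corridor contains two triangles that differ by $Nt$ with $t\in T$. Their heights $H_{ab}$ differ by $t_1\tilde s(\alpha)-t_2s(\beta)$. This number is even because $N$ is even, so it vanishes by \eqref{eq:const}. The other two heights give the other two equations. Hence $t$ solves \eqref{eq:system}.

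Suppose that the homology group of a component is generated by $t\ne0$. A lifted component then stays within bounded distance of the line $\RR t$. By Lemma \ref{lem:dual}(2), so does some infinite corridor. This corridor contains two triangles that differ by a nonzero multiple of $Nt$, so $t$ solves \eqref{eq:system}.

Now suppose that \eqref{eq:system} has only the zero solution. The triangles of a corridor are then distinct modulo $NT$, so there are at most $2N^2$ of them. By Lemma \ref{lem:dual}(3), the lift has exactly one infinite component, which must be invariant under $NT$. Its image is the only nontrivial component and has homology group $T$. Its size is congruent to $N^2$ modulo $16$ by (1).

(3) The fair-coin law is invariant under translations. So $\theta>0$ by Theorem \ref{thm:perc}(1), and $\theta<1$ by Theorem \ref{thm:perc}(3).

Let $n=\lceil K\log N\,(\log\log N)^2\rceil$ for a large constant $K$. In a ball of radius $O(n)$, the lifted pattern has the same law as the planar one. Apply Lemma \ref{lem:long} to each of the $2N^2$ triangles of the torus. With probability $1-o(1)$, no coordinate changes by $n$ along any corridor. On this event, Lemma \ref{lem:dual} shows that there is exactly one nontrivial component. It also shows that every trivial component lifts to a component of diameter at most $n$, and so has size $O(n^2)$.

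Let $A_z$ be the event that the lifted component of $z$ has diameter at most $n$. It depends only on the lines within distance $n$ of $z$, and its probability tends to $1-\theta$. The events $A_z$ and $A_{z'}$ depend on disjoint sets of bits for all but a fraction $O(n/N)$ of the pairs $z,z'\in T/NT$. By Chebyshev's inequality, the nontrivial component has size $(\theta+o(1))N^2$ with probability $1-o(1)$.

It remains to find a large trivial component. Take Family 1 of Section \ref{sec:claws} with $P=Q=\lfloor c\log N\rfloor$, where $c>0$ is small. A given translate of its component is a component of the random pattern with probability at least $N^{-1/2}$. Translating by multiples of $(L,L,-2L)$, with $L$ a large multiple of $Q$, gives at least $c'N/\log N$ copies that use disjoint sets of lines. One of these occurs with probability $1-o(1)$. So the largest trivial component has size between $c''\log^2N$ and $C\log^2N\,(\log\log N)^4$.\qed

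\section{Open problems}\label{sec:problems}

\begin{problem}
For fair coins, we have shown that $-\log\PP(n\le\diam\Gamma_0<\infty)$ lies between $cn/\log^2n$ and $Cn$ for large $n$. What is its order? The proof of Lemma \ref{lem:strip} uses only two of the three heights.
\end{problem}

\begin{problem}
Defant, Kravitz and Tenner \cite{DKT} also consider patterns with an arbitrary finite set $\Phi$ of stitch directions. Does a random pattern have an infinite component whenever $|\Phi|\ge3$? Theorem \ref{thm:perc} gives a positive answer when $\Phi$ contains $u$, $v$ and $u+v$ for a basis $u,v$ of the lattice. In general the stitches cross, and corridors are no longer available.
\end{problem}

\begin{problem}
For which $\Phi$ do finite components exist, and when can the divisor $2^{|\Phi|}$ of Remark \ref{rem:ufd} be improved? The first case to consider is $\Phi=\{(1,0),(0,1),(1,1),(1,-1)\}$.
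\end{problem}

\begin{problem}
Find a formula for the size modulo $16$ of a toroidal component whose homology group has rank one.
\end{problem}

\end{document}
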